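# The equivariant pair-of-pants product before localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seidel proved that the equivariant pair-of-pants product of an exact symplectic automorphism becomes an isomorphism when the equivariant parameter is inverted. We determine how far it can be from an isomorphism before inverting. For every prime $p$, its cone is annihilated by an ideal of $H^*(B\mathbb Z/p)$ that depends only on the manifold $M$, and this ideal is optimal for every $M$. For Liouville domains and closed aspherical manifolds we compute the ideal in terms of Chern classes. The result also holds for arbitrary symplectomorphisms of closed monotone manifolds. Applications include a uniform torsion bound, a reverse Smith inequality, and a localization theorem for completed equivariant symplectic cohomology.

## 1. Introduction

### 1.1 Setting

Let $p$ be a prime and $G=\mathbb Z/p$. Let $(M,\omega)$ be connected, of dimension $2n>0$. We consider three cases.

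* **(L)** $M$ is a Liouville domain. The automorphism $\phi$ changes the Liouville form by the differential of a function vanishing near $\partial M$, and $\phi^p$ has no fixed points on $\partial M$. The coefficient field is $\mathbb K=\mathbb F_p$.
* **(A)** $M$ is closed and $\omega$ vanishes on $\pi_2(M)$.
* **(M)** $M$ is closed and $\omega=\lambda c_1$ on $\pi_2(M)$, with $\lambda>0$.

In (A) and (M), $\phi$ is any symplectomorphism, and $\mathbb K$ is the universal Novikov field over $\mathbb F_p$ in a variable $T$. The fixed points of $\phi^p$ are always assumed nondegenerate. Complexes are $\mathbb Z/2$-graded unless stated otherwise.

Put $R=\prod_k H^k(BG;\mathbb K)$. For $p=2$ this is $\mathbb K[[h]]$, and we set $u=h^2$. For odd $p$ it is $\mathbb K[[u]]\langle\theta\rangle$, with $|u|=2$ and $|\theta|=1$. Write $R_{\ge k}$ for the ideal of series with no terms of degree less than $k$.

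The equivariant pants product is a chain map
$$\wp:\ C^*\big(G;CF^*(\phi)^{\otimes p}\big)\longrightarrow CF^*_G(\phi^p).$$

### 1.2 Previous results

Seidel [Se, Theorem 1.3] proved that $\wp$ is a quasi-isomorphism after inverting $u$, in case (L) with $p=2$. Shelukhin and Zhao [SZ] extended this to all primes, to action windows, and to Hamiltonian diffeomorphisms of closed aspherical manifolds.

For Hamiltonian diffeomorphisms, the theory was extended to monotone manifolds by Shelukhin [Sh], and to semipositive manifolds by Sugimoto [Su] and Atallah–Lou [AL]. Bai and Xu [BX, Theorems J and M] extended it to all closed manifolds. Related localization theorems under topological hypotheses appear in [He, Re, BLM].

These isomorphism theorems all concern the Tate theory, in which $u$ is inverted. They give no bound on the kernel and cokernel of $\wp$ that is uniform in $\phi$. In [Se, Remark 6.10], Seidel suggested that a global coproduct should give such a bound for $p=2$, but did not carry this out. Shelukhin and Zhao carried out a local version, near one fixed point. Seidel's suggestion is the starting point of §4 below.

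### 1.3 New results

**Theorem 1.** *In each of the cases (L), (A), (M) there is an ideal $\mathfrak a\subset R$, which depends only on $M$ and $p$ and contains a power of $u$, with the following properties.*

*(a) For every $\phi$ and every $c\in\mathfrak a$, there is a map $Q_c:HF^*_G(\phi^p)\to H^*(G;CF^*(\phi)^{\otimes p})$ with $Q_c\circ\wp=c$ and $\wp\circ Q_c=c$ on cohomology.*

*(b) For every $\phi$, the ideal $\mathfrak a$ annihilates $H^*(\operatorname{Cone}\wp)$.*

*(c) There is a $\phi$ for which the annihilator of $H^*(\operatorname{Cone}\wp)$ is exactly $\mathfrak a$.*

Part (a) alone would only show that $\mathfrak a^2$ kills the cone. Part (b) needs an additional geometric argument.

To describe $\mathfrak a$, let $x_1,\dots,x_n$ be the Chern roots of $TM$, and write
$$\prod_i(1-x_i^{p-1})^{-1}=\sum_j b_j,\qquad b_j\in H^{2j}(M;\mathbb F_p).$$
For $p=2$ this is the dual Stiefel–Whitney class. Let $\nu$ be the largest $j$ with $b_j\neq0$, and set $m=n(p-1)+\nu$. Define
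$$N=\begin{cases}2m&\text{if }\langle b_\nu\, y_1\cdots y_p,[M]\rangle=0\text{ for all }y_i\in H^*(M,\partial M;\mathbb F_p),\\ 2m+1&\text{otherwise.}\end{cases}$$
Let $\Delta\subset M^p$ be the small diagonal. The group $G$ acts freely on its complement.

**Theorem 2.** *In cases (L) and (A),*
$$\mathfrak a=\ker\Big(R\to H^*\big((M^p\setminus\Delta)/G\big)\Big)=R_{\ge N}.$$

Thus, in Seidel's original setting, $h^N$ kills the cone of $\wp$ for every $\phi$, and $h^{N-1}$ does not.

For a ball, $N=2n(p-1)$. For $p=2$ and $M=D^*\mathbb{RP}^2$ we have $\nu=1$ and $N=6$. In this example each of Seidel's local contributions is a power of $h$ of exponent at most $4$, so the optimal exponent cannot be read off from them.

**Corollary 3.** *For every symplectomorphism in case (A) or (M), Hamiltonian or not, $\wp$ is a quasi-isomorphism after inverting $u$, and $\dim HF^*(\phi)\le\dim HF^*(\phi^p)^G$.*

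**Corollary 4 (uniform torsion bound).** *In cases (L) and (A), the $u$-torsion of $HF^*_G(\phi^p)$ is killed by $R_{\ge 2m+1}$. For $p=2$, the differentials $d_r$ of the $h$-adic spectral sequence of $CF^*_G(\phi^2)$ vanish for $r>2m+1$.*

**Corollary 5 (reverse Smith inequality).** *In case (L), suppose that $c_1(M)=0$ and $\phi$ is graded. Divide the degrees in which $HF^*(\phi^p)\ne0$ into consecutive clusters, any two at distance at least $2m+3$. Then $\dim HF^*(\phi)$ is at least the number of clusters whose Euler characteristic is prime to $p$.*

No such statement holds for general $G$-spaces, since spheres of arbitrarily large dimension carry free actions.

For the last corollary take $p=2$ and $M$ a Liouville domain. Let $SH^*_G(M)$ be the direct limit of the equivariant Floer groups of Hamiltonians of increasing slope. Let $\widehat{SH}{}^*_G(M)$ be the cohomology of the $h$-adic completion of the corresponding mapping telescope. These are the uncompleted and completed theories contrasted in [Se, §2d], where localization is discussed for the uncompleted one.

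**Corollary 6.** *$\widehat{SH}{}^*_G(M)$ is the $h$-adic completion of $SH^*_G(M)$. Moreover*
$$\widehat{SH}{}^*_G(M)[h^{-1}]\cong SH^*(M)((h))$$
*as ungraded modules, where the right side consists of all Laurent series with coefficients in $SH^*(M)$.*

The proofs do not use the earlier isomorphism theorems. We do not treat action windows, or closed manifolds that require virtual techniques.

## 2. Algebraic conventions

For a complex $Y$ of $\mathbb K[G]$-modules, put $H_G(Y)=H^*(\operatorname{Hom}_G(W,Y))$, where $W\to\mathbb K$ is a free resolution. This is an $R$-module, and it is invariant under quasi-isomorphism.

There are $R$-bilinear products $H_G(Y)\otimes H_G(Y')\to H_G(Y\otimes Y')$, a forgetful map $\operatorname{res}:H_G(Y)\to H(Y)$, and a transfer $\operatorname{tr}:H(Y)\to H_G(Y)$. They are natural in $G$-maps and satisfy
$$a\times\operatorname{tr}(y)=\operatorname{tr}(\operatorname{res}(a)\times y).\tag{1}$$
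In particular $R_{\ge1}$ kills all transfers.

Let $C$ be a finite-dimensional complex with cohomology $V$. Then $C^{\otimes p}$ is equivariantly quasi-isomorphic to $V^{\otimes p}$. The latter is the sum of $\dim V$ trivial modules and a free module. Hence
$$H_G(C^{\otimes p})\cong R^{\dim V}\oplus\operatorname{im}(\operatorname{tr}).\tag{2}$$
The second summand is the $u$-torsion submodule, and $\operatorname{res}$ is injective on it.

For a map $F$ between complexes we write $\partial F=dF-(-1)^{|F|}Fd$. The symbol $\simeq$ denotes chain homotopy.

## 3. Floer complexes and operations

Sections 3–6 treat cases (L) and (A). Section 7 gives the changes needed in case (M).

### 3.1 The complexes

Take the $G$-invariant Morse function and metric on $S^\infty$ from [Se, §3] if $p=2$, and from [SZ, §4] if $p$ is odd. There is one free orbit of critical points in each index. Flow lines between two given critical points stay in a finite-dimensional sphere, and the coordinate shift $\tau$ preserves the flow. The Morse cochain complex $E=\prod_v\mathbb K v$ is a resolution $\mathbb K\to E$ by free modules.

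Over the cylinder $\mathbb R\times\mathbb R/\mathbb Z$, with coordinate $z=s+it$, consider the flat $M$-bundle whose sections are the maps with $\eta(s,t)=\phi(\eta(s,t+1))$. Pull it back to two $G$-covers of the cylinder.

* **Type A** is the trivial cover. We use the same regular almost complex structure on all $p$ sheets.
* **Type B** is the cover with monodromy $1\in G$. As in [Se, SZ], we use a generic equivariant family $J_v$, $v\in S^\infty$, which is $\tau$-invariant and locally constant near the critical points.

Count pairs $(w,\eta)$ modulo translation, where $w$ is a negative gradient line in $S^\infty$ and $\eta$ is a section that is holomorphic for $J_{w(s)}$. This defines complexes with strict $G$-actions,
$$A=E\otimes CF^*(\phi)^{\otimes p},\qquad B=\prod_v CF^*(\phi^p)\,v .$$
The invariant subcomplexes $A^G$ and $B^G$ are the source and target of $\wp$. Fix a minimum $v_0$ of the Morse function.

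**Lemma 3.1.**

*(i) Taking the coefficient of $v_0$ gives quasi-isomorphisms $A\to CF^*(\phi)^{\otimes p}$ and $B\to CF^*(\phi^p)$.*

*(ii) $H(Y^G)=H_G(Y)$ when $Y$ is $A$, $B$, or the cone of a $G$-map $A\to B$.*

*(iii) The shift $\tau$ acts on $H_G(A)$ and $H_G(B)$ as $h$ if $p=2$, and as a nonzero multiple of $u$ if $p$ is odd. So our $R$-module structure extends the action of the formal variable in [Se, SZ].*

*Proof.* (i) Filter by the index of $v$. This filtration is complete. Its first page is the Morse complex of $S^\infty$ with coefficients in the constant system of Floer cohomology groups. Since $S^\infty$ is contractible, the projection is an isomorphism on the second page.

(ii) The graded pieces of the same filtration are coinduced complexes, for which the claim is standard. It passes to finite extensions, to the inverse limit, and to cones.

(iii) The shift on $E$ represents a generator $c$ of $H^1(BG)$ or $H^2(BG)$ respectively. It therefore acts as $c$ on $H_G(E\otimes Y)$ for any $Y$. This proves the claim for $A$.

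For $B$, repeat the construction over $S^\infty\times S^\infty$ with the diagonal action. The families $J_{v_1}$ and $J_{v_2}$ give the completed tensor products $B\otimes E$ and $E\otimes B$. Interpolate between the two families pointwise, along geodesics in the space of compatible complex structures. Add a generic Hamiltonian term that is independent of $v_1$. This suffices for transversality, because $G$ acts freely on the second factor (see (F1) below).

The resulting continuation map is an equivariant quasi-isomorphism commuting with the shift in $v_1$. That shift acts as $c$ on $H_G(E\otimes B)$. It therefore acts as $c$ on $H_G(B\otimes E)=H_G(B)$. ∎

### 3.2 Constraints

Triangulate $M$ smoothly. The barycentric subdivision of the product cell structure on $M^p$ is a $G$-invariant triangulation. It contains the barycentric subdivision of $M$ as the subcomplex $\Delta$.

Let $C_1$ and $C_p$ be the resulting simplicial chain complexes of $M$ and $M^p$ relative to their boundaries, graded by codimension. Let
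$$\delta:C_1\to C_p$$
be the diagonal inclusion, and let $\mathbf 1\in C_p$ be the fundamental cycle. By Poincaré–Lefschetz duality, $\delta$ induces the Gysin map $\Delta_!:H^*_G(M)\to H_G^*(M^p)$. Define
$$\mathfrak a=\{c\in R:\ c\cdot\mathbf 1\in\delta(H_G(C_1))\}.\tag{3}$$

### 3.3 Operations

A *surface* is a Riemann surface $\Sigma$, possibly disconnected, carrying a flat $M$-bundle whose structure group is generated by $\phi$. It has an input end ($s\to+\infty$) and an output end ($s\to-\infty$), each of type A or B. It may have one marked point, or $p$ marked points labelled by $G$. The bundle is trivialized over the marked points.

Except in Step 2 of Lemma 5.1, $\Sigma$ is a branched $G$-cover of the cylinder with the pulled-back bundle. In particular $s$ is an invariant function on $\Sigma$.

A *perturbation datum* is an equivariant family $(J_v,K_v)$, $v\in S^\infty$. Here $J_v$ is a fibrewise compatible almost complex structure, agreeing with §3.1 on the ends, and $K_v$ is a compactly supported one-form with values in Hamiltonian vector fields. Near marked points we take $K_v=0$ and $J_v=J_0$, for a fixed $J_0$. In case (L), $K_v$ vanishes and $J_v$ is of contact type on a fixed collar of $\partial M$ containing no fixed points of $\phi^p$.

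We count isolated pairs $(w,\eta)$, where $w$ is a parametrized flow line, $\eta$ solves
$$(D\eta-K_{w(s)})^{0,1}=0\quad\text{with respect to }J_{w(s)},$$
and the value of $\eta$ at the marked points lies in a given simplex. For closed $M$, solutions are weighted by $T^{\int\eta^*\omega}$. This gives a $G$-map $Y\to Y'$, $C_1\otimes Y\to Y'$ or $C_p\otimes Y\to Y'$, where $Y,Y'\in\{A,B\}$ are the types of the ends.

The flow line that is constant at $v_0$ gives the *ordinary* operation of $\Sigma$. The ordinary operation makes sense without any symmetry. The projections of Lemma 3.1(i) intertwine it with the equivariant one.

We also use families of surfaces over an oriented interval or polygon $\mathcal T$. These may contain broken surfaces and surfaces with a sphere attached at nodes. Data near the boundary of $\mathcal T$ are chosen asymptotically consistently with gluing, as in [Se2, §9]. We use the following standard facts.

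**(F1) Transversality.** For generic data, all moduli spaces are regular, and their evaluation maps at the marked points are transverse to any given countable collection of smooth maps.

This is the usual argument by varying $K$ on an open subset of each component. Equivariance is no obstruction. Since $s$ is invariant and $G$ acts freely on $S^\infty$, no two points of the graph $z\mapsto(w(s(z)),z)$ lie in the same orbit. So $K$ can be varied freely along that graph. Attached spheres are dealt with separately below.

**(F2) Compactness.** Moduli spaces of bounded area are compact up to breaking and the prescribed degenerations of the domain. There are no nonconstant holomorphic spheres. In case (L), the asymptotics determine the area, and the maximum principle keeps solutions away from $\partial M$.

**(F3) Gluing.** Each regular isolated once-broken solution is the limit of exactly one end of the corresponding one-dimensional moduli space [Sc]. The same holds for a regular isolated nodal solution, in a one-parameter family that smooths the nodes [MS, Chapter 10; RT, §6]. Regularity here includes transversality of the matching conditions at the nodes.

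**(F4) Orientations.** For odd $p$ we use orientation lines. The determinant line of a linearized operator is identified with the orientation lines of its ends by capping off and using the complex orientation on closed surfaces. In any genus, this is compatible with isomorphisms of surfaces and with both kinds of gluing; see [BM] and the appendix on signs in [SZ].

Together these give the usual boundary formula for the operation $\Phi_{\mathcal T}$ of a family:
$$\partial\Phi_{\mathcal T}=\Phi_{\partial\mathcal T}.\tag{4}$$
A face consisting of broken surfaces contributes the composition of the operations of its pieces. In particular, the operation of a single surface is a chain map, and up to $G$-homotopy it is independent of the data.

## 4. The coproduct, and proof of Theorem 1(a)

Trivialize the bundle over the strip $|t|<1/2$. Choose finitely many branch points in this strip, each with a weight $\pm1\in G$, and choose an input type. These data determine a branched $G$-cover, trivialized along the line $t=1/2$. The monodromy around $\{s\}\times\mathbb R/\mathbb Z$ changes by the weight of a branch point as $s$ decreases past it.

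A *marked fibre* is the fibre over an unbranched point of the strip. We label it by $G$ using the vertical segment going up to $t=1/2$. In all our families this segment avoids the branch points.

We define the following operations.

* $P:A\to B$ has one branch point, of weight $+1$. This is the surface used in [Se, SZ], so $P$ restricts to $\wp$ on invariants.
* $Q:C_1\otimes B\to A$ has one branch point, of weight $-1$, and its ramification point is marked.
* $I_A:C_p\otimes A\to A$ and $I_B:C_p\otimes B\to B$ have no branch points and one marked fibre.
* $S:C_p\otimes A\to B$ comes from a one-parameter family. Take the surface of $P$, branched at $0$. Mark the fibre over a point that runs from $-\infty$ to $+\infty$ along $t=0$, with a detour along the upper half of the circle $|z|=\varepsilon$. Here $\varepsilon=1/10$.

The maps $P,Q,I_A,I_B$ are even chain maps, and (4) gives
$$\partial S=P\,I_A-I_B\,(1\otimes P).$$

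The constraint $\mathbf 1$ imposes no condition. Forgetting the marked points and deforming to translation-invariant data therefore gives
$$I_A(\mathbf 1\otimes\cdot)\simeq\mathrm{id},\qquad I_B(\mathbf 1\otimes\cdot)\simeq\mathrm{id}.\tag{5}$$

Let $\mathbb S$ be the $G$-cover of $\mathbb{CP}^1$ branched over $0$ with weight $-1$ and over $1$ with weight $+1$. It is a sphere. Mark the point over $0$, and label the fibre over $\infty$ equivariantly by $G$. Any two such labellings differ by a unique deck transformation.

Attach $\mathbb S$, along this fibre, to the marked fibres of the surfaces defining $I_A$, $I_B$ and $S$. Use $J=J_0$ and $K=0$ on $\mathbb S$. Call the resulting operations $\Gamma_A$, $\Gamma_B$ and $\Gamma_S$. Their constraints lie in $C_1$, and
$$\partial\Gamma_S=P\,\Gamma_A-\Gamma_B\,(1\otimes P).\tag{6}$$

**Lemma 4.1.** *These nodal moduli spaces are regular, and*
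$$\Gamma_A=I_A(\delta\otimes1),\qquad \Gamma_B=I_B(\delta\otimes1),\qquad\Gamma_S=S(\delta\otimes1).$$

*Proof.* Every solution on $\mathbb S$ is constant. Constant spheres are regular because $H^1(\mathbb{CP}^1,\mathcal O)=0$. Their moduli space is $M$, with its complex orientation.

So a nodal solution constrained by a simplex $\sigma\subset M$ is the same as a solution on the main part whose value at the marked fibre lies in $\delta(\sigma)$. Regularity of the nodal solution is transversality to $\delta(\sigma)$, which holds by (F1). ∎

**Lemma 4.2.** *There are $G$-maps $L_A$ and $L_B$ with*
$$\partial L_A=Q\,(1\otimes P)-\Gamma_A,\qquad \partial L_B=P\,Q-\Gamma_B.\tag{7}$$

*Proof.* For $L_A$, take input type A, a branch point of weight $+1$ at $z=\rho>0$, and a marked branch point of weight $-1$ at $0$. As $\rho\to\infty$, the surface breaks into that of $P$ followed by that of $Q$.

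Now let $\rho\to0$. The two weights cancel, so the cover is trivial over the annulus $2\rho<|z|<\varepsilon$. Its preimage consists of $p$ necks whose moduli tend to infinity. Outside the annulus we see the unbranched cover. Inside, in the coordinate $z/\rho$, we see $\mathbb S$. Thus the family is the smoothing, with gluing parameter $\rho$, of the nodal surface that defines $\Gamma_A$. Apply (4) to $\rho\in[0,\infty]$.

For $L_B$, take input type B, a marked branch point of weight $-1$ at $0$, and a branch point of weight $+1$ at $-\rho'$. The same argument applies, with rescaled coordinate $-z/\rho'$. ∎

*Proof of Theorem 1(a).* Given $c\in\mathfrak a$, choose $a\in H_G(C_1)$ with $\delta a=c\cdot\mathbf 1$, and put $Q_c(y)=Q(a\times y)$. By Lemmas 4.1 and 4.2 and by (5),
$$Q_c(Px)=I_A(\delta a\times x)=cx,\qquad P(Q_cy)=I_B(\delta a\times y)=cy.\qquad∎$$

## 5. The cone, and proof of Theorem 1(b)

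The triple composition $PQP$ can be simplified using either relation in (7). The discrepancy between the two ways is
$$\Theta=P\,L_A-L_B\,(1\otimes P)+\Gamma_S:\ C_1\otimes A\longrightarrow B .$$
By (6) and (7), $\partial\Theta=0$.

**Lemma 5.1.** *On ordinary cohomology, the image of $\Theta:H(C_1\otimes A)\to H(B)$ lies in the image of $P:H(A)\to H(B)$.*

*Proof.* **Step 1: move everything into a disc.** Take input type A and three branch points
$$z_1=\rho',\qquad z_2=\rho'-\rho,\qquad z_3=-\rho,$$
of weights $+1,-1,+1$, with $z_2$ marked. Then $z_1-z_2=\rho$ and $z_2-z_3=\rho'$. Let $(\rho,\rho')$ range over the pentagon
$$\{(\rho,\rho')\in[0,\infty]^2:\ \rho+\rho'\ge\varepsilon\}.$$
Four of its sides are families we have already met, and we use the data already chosen for them.

| Side | Family |
|---|---|
| $\rho'=\infty$ | the broken surfaces defining $P\,L_A$ |
| $\rho=\infty$ | the broken surfaces defining $L_B(1\otimes P)$ |
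| $\rho=0$ | the part of $\Gamma_S$ with the sphere over $[\varepsilon,\infty]$ |
| $\rho'=0$ | the part of $\Gamma_S$ with the sphere over $[-\infty,-\varepsilon]$ |

The three oriented intervals in the definition of $\Theta$ form a loop. The boundary of the pentagon is this loop with the semicircular part of $\Gamma_S$ replaced by the fifth side, $\rho+\rho'=\varepsilon$. So by (4), $\Theta\simeq\Theta'$, where $\Theta'$ is the operation of the loop $\mathcal O$ formed by the semicircle and the fifth side.

For every surface in $\mathcal O$, all branch points and nodes lie over the interior of the disc $D=\{|z|\le2\varepsilon\}$, and the total weight is $+1$. Outside $D$, each of these covers is therefore canonically identified with the surface $\Sigma_P$ that defines $P$.

The preimage $\tilde D\subset\Sigma_P$ of $D$ is a single disc. Hence the surface at $o\in\mathcal O$ is obtained from $\Sigma_P$ by removing $\tilde D$ and sewing in a piece $F_o$. This piece has one boundary circle, with a collar independent of $o$. It contains the marked point and all nodes, and the flat bundle over it is trivialized.

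**Step 2: slide the disc up one leg.** By Lemma 3.1(i) it suffices to consider ordinary operations, so we may now break the symmetry.

Choose a smooth path $j_r$, $r\in[0,\infty)$, of holomorphic embeddings of the closed disc into $\Sigma_P$, starting with a parametrization of $\tilde D$. First shrink the disc, then move it into the first input cylinder, and then translate it towards $s=+\infty$. Carry the trivialization of the flat bundle along by parallel transport.

Sewing in $F_o$ along $j_r$ gives a family over $\mathcal O\times[0,\infty]$. At $r=\infty$ the surfaces are broken. The output piece is $\Sigma_P$. The input piece consists of $p$ cylinders, with $F_o$ sewn into the first.

The input pieces form a loop, so their operation
$$\Psi:C_1\otimes CF^*(\phi)^{\otimes p}\to CF^*(\phi)^{\otimes p}$$
is a chain map. Apply (4) to the two rectangles that make up $\mathcal O\times[0,\infty]$. Their common sides cancel. So the ordinary operation of $\Theta'$ is homotopic to $\Psi$ followed by the ordinary operation of $\Sigma_P$. This proves the lemma. ∎

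*Proof of Theorem 1(b).* Let $X=\operatorname{Cone}(P)$, with differential $d(\alpha,\beta)=(-d\alpha,\,P\alpha+d\beta)$. Let $i:B\to X$ be the inclusion and $q:X\to A[1]$ the projection. By Lemma 3.1(ii), $H^*(\operatorname{Cone}\wp)=H_G(X)$.

For $k=1,p$, identify $C_k\otimes X$ with the cone of $1\otimes P:C_k\otimes A\to C_k\otimes B$. Define chain maps $I_X:C_p\otimes X\to X$ and $\Gamma_X:C_1\otimes X\to X$ by
$$I_X(\alpha,\beta)=(I_A\alpha,\ I_B\beta-S\alpha),\qquad \Gamma_X(\alpha,\beta)=(\Gamma_A\alpha,\ \Gamma_B\beta-\Gamma_S\alpha).$$
Lemma 4.1 gives $\Gamma_X=I_X(\delta\otimes1)$. By (5) and the five lemma, $I_X(\mathbf 1\otimes\cdot)$ is a quasi-isomorphism.

Put $L(\alpha,\beta)=(L_A\alpha+Q\beta,\ -L_B\beta)$. Using (7), we compute
$$(dL+Ld)(\alpha,\beta)=\big(\Gamma_A\alpha,\ \Gamma_B\beta+PL_A\alpha-L_B(1\otimes P)\alpha\big)=\Gamma_X(\alpha,\beta)+(0,\Theta\alpha).$$

Now let $\delta a=c\cdot\mathbf 1$ and $\xi\in H_G(X)$. We may assume all classes have pure parity. The last formula gives
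$$I_X(\mathbf 1\times c\xi)=\Gamma_X(a\times\xi)=\pm\, i\,\Theta(a\times q\xi).\tag{8}$$

The class $q\xi$ lies in the kernel of $P$. The ideal $\mathfrak a$ contains a power of $u$; this is proved independently in §6. So $q\xi$ is $u$-torsion by Theorem 1(a). By (2), $q\xi=\operatorname{tr}(y)$ for some $y\in H(A)$.

By (1) and Lemma 5.1, there is $y'\in H(A)$ with
$$\Theta(a\times q\xi)=\operatorname{tr}\Theta(\operatorname{res}(a)\times y)=\operatorname{tr}(Py')=P(\operatorname{tr}y').$$
Since $iP=0$ on cohomology, (8) vanishes. The map $I_X(\mathbf 1\times\cdot)$ is injective, so $c\xi=0$. ∎

## 6. Proof of Theorem 2

The Gysin sequence
$$H_G^*(M)\xrightarrow{\ \Delta_!\ }H^*_G(M^p)\longrightarrow H^*\big((M^p\setminus\Delta)/G\big)$$
and definition (3) give the first equality. So $\mathfrak a$ is the Fadell–Husseini index [FH] of the deleted product. Computations of the following kind go back to Wu and Haefliger [Ha].

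The normal bundle of $\Delta$ is $TM$ tensored with the sum of the nontrivial complex characters of $G$. Its Euler class in $H^*_G(M)=H^*(M)\otimes R$ is
$$e=\prod_i\prod_{k=1}^{p-1}(x_i+ku)=\prod_i(x_i^{p-1}-u^{p-1}).$$
It becomes invertible when $u$ is inverted:
$$e^{-1}=(-1)^n\,u^{-n(p-1)}\sum_{j=0}^{\nu} b_j\,u^{-j}.$$
We have $\Delta^*\Delta_!a=ea$. By the localization theorem, $\Delta^*$ is an isomorphism after inverting $u$. Therefore so is $\Delta_!$.

Suppose that $c\in H^k(BG)$ is nonzero and $\Delta_!a=c\cdot\mathbf 1$. Then $a=ce^{-1}$, and this must contain no negative power of $u$. Since $b_\nu\ne0$, it follows that $k\ge2m$.

Conversely, $a_0=u^me^{-1}$ lies in $H^*_G(M)$, and $\operatorname{res}(a_0)=\pm b_\nu$. Write
$$\Delta_!a_0=u^m\cdot\mathbf 1+\gamma .\tag{9}$$
Then $\Delta^*\gamma=0$, so $\gamma$ is $u$-torsion. Apply (2) to the cellular cochains of $M$. It shows that $\gamma$ is a transfer, and that $\gamma=0$ if and only if $\operatorname{res}\gamma=0$.

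Multiplying (9) by elements of $R_{\ge1}$ gives $R_{\ge2m+1}\subset\mathfrak a$.

Finally, $a_0$ is the only possible preimage of $u^m\cdot\mathbf 1$. So $u^m\in\mathfrak a$ if and only if $\gamma=0$. This holds if and only if the ordinary class $\Delta_!b_\nu\in H^*(M^p)$ vanishes. By duality and the Künneth formula, that is the condition in the definition of $N$. ∎

## 7. The monotone case

In case (M), solutions on $\mathbb S$ need not be constant. We replace $\delta$ by a quantum deformation, modelled on the quantum Steenrod operations of Seidel and Wilkins [SW].

**Constraints.** Choose $J_0$ so that simple chains of $J_0$-holomorphic spheres are regular [MS, Chapter 6]. Then choose a Morse–Smale pair on $M$ with one maximum, generic with respect to the evaluation maps of these chains. Let $C$ be its Morse complex. A generator is used as a constraint through its unstable manifold.

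Take $W$ to be the simplicial chain complex of a smooth invariant triangulation of a second copy of $S^\infty$. Put
$$C_p=C^{\otimes p},\qquad C_1=W\otimes C,$$
and let $\mathbf 1$ be the $p$-th tensor power of the maximum. For an operation with constraint $\sigma\otimes x\in C_1$, the moduli space has an additional parameter $v'\in\sigma$. The data may depend on $v'$, equivariantly.

**Data on the sphere.** Choose maps $g_{v'}:\mathbb S\to\operatorname{Ham}(M)$ that are close to the identity, equivariant in $v'$, and locally constant near the $p+1$ special points. Let $K$ be the flat connection whose horizontal sections are $z\mapsto g_{v'}(z)(y)$, $y\in M$. Let $J$ depend on $(v',z)$ and equal $J_0$ near the special points. These data do not depend on the flow line $w$.

Since the connection is flat, solutions have nonnegative area, and those of area zero are the horizontal sections. Horizontal sections are regular: by the energy identity the kernel of the linearization consists of the $2n$-dimensional space of horizontal vector fields, and the index is $2n$. Their evaluation maps are made transverse by varying $g$. For all other solutions, regularity and transversality of evaluation follow by varying $J$. So (F1) also holds on $\mathbb S$.

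Define the $G$-chain map $\delta:C_1\to C_p$ by counting solutions on $\mathbb S$, with the given constraint at the marked point and with the $p$ labelled points in stable manifolds. Define $\mathfrak a$ by (3).

**Replacement for Lemma 4.1.** In the nodal moduli spaces defining $\Gamma_A$, $\Gamma_B$ and $\Gamma_S$, insert at each node a gradient segment running from $\mathbb S$ to the main part. Give all $p$ segments the same length $\ell\in[0,\infty]$.

At $\ell=0$ we recover $\Gamma_A$, $\Gamma_B$ and $\Gamma_S$. At $\ell=\infty$ the segments break, and we get $I_A(\delta\otimes1)$, $I_B(\delta\otimes1)$ and $S(\delta\otimes1)$. The third family is a square, whose other two sides are the first two families composed with $P$. So the three operations are the entries of a triangular homotopy on the cone. We obtain
$$\Gamma_Y\simeq I_Y(\delta\otimes1)\qquad\text{for }Y=A,B,X.\tag{10}$$
This is all that §§4 and 5 use from Lemma 4.1.

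**Bubbling.** For the differentials, bubbling is excluded as usual in monotone Floer theory. We check that it does not occur in the moduli spaces of dimension at most one that define our operations.

Every bubble has Chern number at least one. In a limit configuration, first discard all bubbles except the chains that connect the main part or $\mathbb S$ to a constraint, to a gradient segment, or to each other. Then replace each such chain by a simple one [MS, §6.1]. If either step changes anything, it lowers the expected dimension by at least two.

Each sphere remaining in a chain lowers the expected dimension by two more. The resulting configurations are cut out transversally, by (F1) and the choice of $J_0$ and Morse data, except possibly when a gradient segment has a nonempty chain at both ends. In that case, let the length of that segment vary independently of $\ell$. Genericity of the Morse data then gives transversality. This raises the dimension by one, while the two chains lower it by at least four.

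So every limit with bubbles produces a point of a manifold of negative dimension, which is impossible. Thus (4) holds in case (M).

**Invertibility.** Write $\delta=\sum_{j\ge0}T^{\lambda j}\delta_j$, where $\delta_j$ counts spheres of Chern number $j$. Each $\delta_j$ is a $G$-chain map defined over $\mathbb F_p$, and it raises the dimension of chains by $2j$. Hence $\delta_j=0$ for $j>np$.

The map $\delta_0$ counts horizontal sections. It is the Morse chain map of a $G$-map $S^\infty\times M\to M^p$ that is equivariantly homotopic to the diagonal. So it induces $\Delta_!$.

After inverting $u$, the map induced by $\delta$ is therefore a matrix with entries in $\mathbb F_p((u))[T^\lambda]$. By §6, its value at $T^\lambda=0$ is invertible. So its determinant is nonzero, and $\delta$ is an isomorphism over $\mathbb K((u))$. In particular $\mathfrak a$ contains a power of $u$.

The proofs of Theorem 1(a) and (b) now apply in case (M) without further change.

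## 8. Sharpness: proof of Theorem 1(c)

This section covers all three cases. Let $\psi$ be the small positive time flow of a Morse function. In case (L), take the function to equal the radial coordinate near $\partial M$.

We use the PSS isomorphisms $HF^*(\psi)\cong H^*(M)\cong HF^*(\psi^p)$. Under them, the ordinary pants product and the action of $H^*(M)$ by point constraints become the quantum product, which is unital; see [PSS], and [Rit] for Liouville domains.

Take $\phi=\psi^{-1}$. The rotation $(s,t)\mapsto(-s,-t)$ identifies $CF^*(\phi^k)$ with the dual of $CF^*(\psi^k)$. It turns the surface of $Q$ for $\phi$ into the pants surface for $\psi$, with one marked point.

Let $\kappa:CF^*(\phi)\to\mathbb K$ be the even chain map given by a cocycle representing the unit of $HF^*(\psi)$. Then $\bar\kappa=1\otimes\kappa^{\otimes p}:A\to E$ is a $G$-chain map. The pairings $\bar\kappa\, I_A$ and $\bar\kappa\, Q$ have adjoints
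$$\alpha:A\to\operatorname{Hom}(C_p,E),\qquad \beta:B\to\operatorname{Hom}(C_1,E).$$

Both are quasi-isomorphisms. Indeed, on ordinary cohomology the transpose of $\alpha$ sends $a_1\otimes\dots\otimes a_p$ to $(a_1*1)\otimes\dots\otimes(a_p*1)$. The transpose of $\beta$ sends $a$ to $a*1*\dots*1$.

We know that $Q(1\otimes P)\simeq I_A(\delta\otimes1)$, equivariantly. Hence $\beta P\simeq\delta^*\alpha$. So $\operatorname{Cone}(P)$ is equivariantly quasi-isomorphic, up to a shift, to the dual $Y^\vee$ of $Y=\operatorname{Cone}(\delta)$.

Suppose that $c$ annihilates $H^*(\operatorname{Cone}\wp)$. Then it annihilates $H_G(Y^\vee)$, which is the linear dual of $H(W\otimes_GY)$. So it annihilates $H(W\otimes_GY)$.

By §§6 and 7, the Tate cohomology $H_G(Y)[u^{-1}]$ vanishes. The norm map $H(W\otimes_GY)\to H_G(Y)$ is therefore an $R$-linear isomorphism, and $c$ annihilates $H_G(Y)$.

Apply this to the image of $\mathbf 1$ in $H_G(Y)$. It gives $c\cdot\mathbf 1\in\operatorname{im}\delta$, that is, $c\in\mathfrak a$. Together with part (b), this proves part (c).

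Parts (b) and (c) identify $\mathfrak a$ with the intersection of the annihilators over all $\phi$. So $\mathfrak a$ is independent of all choices. ∎

## 9. Proofs of the corollaries

**Corollary 3.** The first claim follows from Theorem 1(a), since $\mathfrak a$ contains a power of $u$. By (2), the finitely generated $\mathbb K[[u]]$-module $H_G(B)$ then has rank $2\dim HF^*(\phi)$.

Let $g$ generate $G$. The periodic resolution shows that $H_G(B)/uH_G(B)$ embeds in the cohomology of the cone of $1-g:B\to B$. That cohomology has dimension $2\dim HF^*(\phi^p)^G$. ∎

**Corollary 4.** Let $y\in H_G(B)$ be $u$-torsion, let $c\in R_{\ge1}$, and take $a_0$ and $\gamma$ as in (9). The class $Q(a_0\times y)$ is $u$-torsion in $H_G(A)$, so $c$ kills it by (2). Also $c\gamma=0$. Therefore
$$0=c\,PQ(a_0\times y)=c\,I_B\big((u^m\mathbf 1+\gamma)\times y\big)=cu^my .$$
This proves the first claim.

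For $p=2$, the complex $CF^*_G(\phi^2)$ splits into copies of $\mathbb K[[h]]$ and two-term complexes $\mathbb K[[h]]\xrightarrow{h^r}\mathbb K[[h]]$. The differential $d_r$ is nonzero exactly when a summand with exponent $r$ occurs. By the first claim, this forces $r\le2m+1$. ∎

**Corollary 5.** Here $B$ is $\mathbb Z$-graded. Write $\hat H$ for Tate cohomology. Let $k$ be the top degree of a cluster, and let $B_{\le k}$ be the canonical truncation. We claim that $\hat H(B_{\le k})\to\hat H(B)$ is injective.

By periodicity it suffices to treat degrees $k$ and $k+1$. In these degrees every Tate class of $B_{\le k}$ comes from some $x\in H_G(B_{\le k})$. Suppose that this class maps to zero in $\hat H(B)$. By Corollary 4, $u^{m+1}x$ then maps to zero in $H_G(B)$.

The class $u^{m+1}x$ has degree at most $k+2m+3$. The quotient $B/B_{\le k}$ has no cohomology below degree $k+2m+3$. So $H_G(B_{\le k})\to H_G(B)$ is injective up to and including that degree. Hence $u^{m+1}x=0$, which proves the claim.

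It follows that the rank of $\hat H(B)$ over $\mathbb K[u^{\pm1}]$ is the sum of the ranks for the successive quotients of these truncations. There is one quotient for each cluster. The total rank is $2\dim HF^*(\phi)$, by Theorem 1 and (2).

Modulo perfect complexes, each quotient is isomorphic to a sum of non-free indecomposable $\mathbb K[G]$-modules [Ric]. Each such module contributes $2$ to the rank. If there are none, the quotient is perfect, so its Euler characteristic is divisible by $p$. Thus every cluster with Euler characteristic prime to $p$ contributes at least $2$. ∎

**Corollary 6.** The map $x\mapsto h\,\wp(x\otimes x)$ is linear [Se, §2a]. Extend it to
$$HF^*(\phi)\otimes\mathbb K[[h]]\longrightarrow HF^*_G(\phi^2).$$
By (2) and Theorem 1(a), this map is injective and its cokernel is killed by $h^{N+1}$. It commutes with continuation maps, by Wilkins [W, Lemma 1.2].

The number $N$ does not depend on the Hamiltonian. In the direct limit we therefore get an inclusion
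$$\mathcal F:=SH^*(M)\otimes\mathbb K[[h]]\ \subset\ \mathcal S:=SH^*_G(M),\qquad h^{N+1}\mathcal S\subset\mathcal F .$$
So there are maps in both directions whose composites are $h^{N+1}$. This property survives $h$-adic completion. The completion of $\mathcal F$ is $SH^*(M)[[h]]$, so
$$\Big(\varprojlim_j\mathcal S/h^j\mathcal S\Big)[h^{-1}]\cong SH^*(M)((h)).$$
Since $\mathcal F$ is torsion-free, $h^{N+1}$ also kills the torsion of $\mathcal S$.

Let $\mathcal C$ be the mapping telescope. It is a complex of free $\mathbb K[[h]]$-modules with cohomology $\mathcal S$. There are exact sequences
$$0\to\mathcal S/h^j\mathcal S\to H(\mathcal C/h^j\mathcal C)\to\ker(h^j|_{\mathcal S})\to0 .$$
The transition maps on the left are surjective. Those on the right are multiplication by $h$, so any $N+1$ consecutive ones compose to zero. The Milnor sequence now gives
$$\widehat{SH}{}^*_G(M)=H\big(\varprojlim_j\mathcal C/h^j\mathcal C\big)=\varprojlim_j\mathcal S/h^j\mathcal S.\qquad∎$$
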